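# The number of rich words is exp(Θ(n^{2/3}))

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word of length $n$ has at most $n+1$ distinct palindromic factors, and it is *rich* if it attains this bound. We prove that over every fixed alphabet with at least two letters there are $\exp(\Theta(n^{2/3}))$ rich words of length $n$. This disproves a conjecture of Guo, Shallit and Shur. The previous bounds were $\exp(\Omega(\sqrt n))$ and $\exp(n^{1-o(1)})$. We also determine exactly how many factors of a given length a rich word can have. The answer is cubic in the length, whereas no polynomial bound was known. Finally, we show that the largest palindromic length of a rich word is $\Theta(n^{2/3})$, disproving a conjecture of Rukavicka.

## 1. Introduction

Droubay, Justin and Pirillo [6] showed that a word of length $n$ contains at most $n+1$ distinct palindromes, counting the empty word. Gawrychowski, Kociumaka, Rytter and Waleń [8] showed that the corresponding maximum for labelled trees is $\Theta(n^{3/2})$. Once the maximum is known, the next questions are how many objects attain it and how complicated they can be. These questions have remained open even for words, where the extremal objects are the rich words of Glen, Justin, Widmer and Zamboni [9].

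Let $R_q(n)$ be the number of rich words of length $n$ over a $q$-letter alphabet, and let $R_q^*(n)$ be their number up to renaming letters. Let $\mathrm{Fac}_w(m)$ and $\mathrm{Pal}_w(m)$ count the distinct factors and the distinct palindromic factors of $w$ of length $m$. An infinite word is rich if all its finite factors are rich.

The *palindromic length* $\mathrm{PL}(w)$ is the least number of palindromes whose product is $w$. Let $\mathrm{luf}(w)\ge \mathrm{PL}(w)$ be the number of factors obtained by repeatedly removing the longest palindromic suffix.

### Previous results

**Enumeration.** Guo, Shallit and Shur [10] proved
$$\ln R_2(n)\ge \tfrac{2\pi}{\sqrt3}\sqrt n-O(\log n).$$
On the basis of the values for $n\le60$, they conjectured that $R_2(n)=O\big((n/g(n))^{\sqrt n}\big)$ for some $g(n)\to\infty$. Rukavicka proved $\log R_q(n)=o(n)$ [13], and recently gave a quantitative version involving the iterated logarithm [16]. No bound $\log R_q(n)=O(n^{1-\varepsilon})$ was known.

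**Factor complexity.** The best bound for rich words was quasi-polynomial: $\mathrm{Fac}_w(m)\le(4q^2m)^{\delta\ln 2m+2}$ for an absolute constant $\delta$ [14].

**Palindromic length.** Rich words of length $n$ can have $\mathrm{PL}(w)=\Omega(\sqrt n)$ [1]. For a fixed alphabet, Rukavicka [15] proved $\mathrm{luf}(w)=O(ne^{-c\sqrt{\ln n}})$ and conjectured $\mathrm{luf}(w)=O(\sqrt n)$.

### New results

All implied constants below are absolute.

**Theorem 1.** For $2\le q\le n$,
$$\log R_q^*(n)=\Theta(q^{1/3}n^{2/3}),\qquad \log R_q(n)=\Theta(q^{1/3}n^{2/3}+q\log q).$$

Let $\varphi$ be Euler's function, and put
$$\Phi(m)=\sum_{k=1}^m\varphi(k)\sim\frac{3m^2}{\pi^2},\qquad B(m)=1+\sum_{k=1}^m\Phi(k)\sim\frac{m^3}{\pi^2}.$$
By a theorem of Lipatov and Mignosi (see [11, 12]), $B(m)$ is the number of balanced binary words of length $m$. These are the factors of length $m$ of all Sturmian words taken together.

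**Theorem 2.** Every finite or infinite rich word $w$ over $q\ge2$ letters satisfies, for all $m\ge1$,
$$\mathrm{Fac}_w(m)\le 1+(q-1)(B(m)-1),\qquad \mathrm{Pal}_w(m-1)+\mathrm{Pal}_w(m)\le 2+(q-1)\Phi(m).$$
For every $q$ and $m_0$, some finite rich word attains both bounds for all $m\le m_0$. Moreover, for every function $f(m)\to\infty$, some infinite binary rich word has $\mathrm{Fac}_w(m)\ge m^3/f(m)$ for all large $m$.

**Theorem 3.** For $2\le q\le n$, the maxima of $\mathrm{PL}(w)$ and of $\mathrm{luf}(w)$ over rich words of length at most $n$ on $q$ letters are both $\Theta(q^{1/3}n^{2/3})$.

### Method

The upper bounds rest on a structure theorem (Section 3). The factors $aPb$ of a rich word, with $P$ a palindrome and $a\ne b$ letters, form at most $q-1$ binary trees. Along each tree, lengths and periods grow at least as fast as in the tree of coprime pairs given by Euclid's algorithm. The bounds of Theorem 2 follow in Section 4.

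Cubic complexity alone does not give Theorem 1, because there are $\exp(\Theta(n^{2/3}\log n))$ words of cubic complexity [17]. Section 5 removes the logarithm by a direct encoding. As in [8], it exploits the periodicity forced by nearby palindromes.

The lower bounds (Sections 6 and 7) use products of powers of Christoffel words ordered by slope. This construction was suggested by the enumeration of convex lattice polygons, where the exponent $2/3$ also appears [2], and by the description of digitally convex words in [4].

## 2. Preliminaries

We write $u^R$ for the reversal of $u$, $\varepsilon$ for the empty word, and $|u|_c$ for the number of occurrences of the letter $c$.

An integer $p\ge1$ is a *period* of $u$ if $u[i]=u[i+p]$ whenever both sides are defined. The least period is $\operatorname{per}(u)$. Thus $\operatorname{per}(\varepsilon)=1$, and passing to a factor never increases $\operatorname{per}$. We use two standard facts.

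- **Fine–Wilf theorem** [7]. If $u$ has periods $p,p'$ and $|u|\ge p+p'-1$, then $\gcd(p,p')$ is a period of $u$.
- If $Q$ is a proper palindromic prefix or suffix of a palindrome $P$, then $|P|-|Q|$ is a period of $P$. For the longest such $Q$, it equals $\operatorname{per}(P)$.

Given $w$, let $P_i$ be the longest palindrome ending at position $i$. We use the following properties of rich words [6, 9].

- **(R1)** A word is rich if and only if, for every $i$, no occurrence of $P_i$ ends before $i$. In that case the words $P_i$ list its nonempty palindromic factors without repetition. Factors and reversals of rich words are rich.
- **(R2)** In a rich word, the factor spanning two consecutive occurrences of a nonempty palindrome is a palindrome.

**Lemma 4.** Let $w$ be rich, and let an occurrence of a nonempty word $v$ end at $i$. It is the first among all occurrences of $v$ and $v^R$ if and only if $|P_i|\le|v|$.

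*Proof.* If $|P_i|>|v|$, then $P_i$ begins with an earlier occurrence of $v^R$. If $|P_i|\le|v|$, then $P_i$ is a factor of both $v$ and $v^R$, so an earlier occurrence of either contradicts (R1). ∎

The *centre* of an occurrence $W[l..r]$ is the integer $l+r$. We allow empty occurrences, for which $r=l-1$.

**Lemma 5.** In any word $W$, distinct centres of palindromic occurrences with least period at least $\tau$ differ by at least $\tau$.

*Proof.* Take two such occurrences. By symmetry, assume that the shorter is $W[l..r]$ and the other has centre $l+r+\delta$, with $\delta>0$. It suffices to show that $\delta$ is a period of $W[l..r]$. This is trivial if $\delta>r-l$. Otherwise $W[l+\delta..r]$ is a central factor of the other occurrence. It is therefore a palindromic suffix of $W[l..r]$, which gives the period $\delta$. ∎

## 3. The structure theorem

Let $w$ be a finite rich word on at most $q$ letters. Following [14], a *switch* of $w$ is a factor $aPb$ in which $P$ is a possibly empty palindrome and $a\ne b$ are letters. We call $P$ its *core* and $a,b$ its *letters*. **We identify $aPb$ with its reversal $bPa$**, and an occurrence of either counts as an occurrence of the switch.

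A switch with nonempty core $P$ has *type* $(Q,c)$ if $Q$ is the longest proper palindromic prefix of $P$ and $P$ begins with $Qc$. Rukavicka [14] showed that $Q$ and the two letters determine the switch. We need the following sharper count.

**Lemma 6.**

(a) At most $q-1$ switches have empty core.

(b) The number of switches of type $(Q,c)$ is at most the number of switches that have core $Q$ and have $c$ as one of their letters.

*Proof.* (a) Let the first occurrence of such a switch be $ab$, ending at $i\ge2$. Lemma 4 gives $P_i=b$, so $i$ is the first occurrence of the letter $b$. There are at most $q-1$ such positions.

(b) Let $N$ be the set of letters $x$ such that $cQx$ or $xQc$ occurs in $w$. For $x\in N$, let $i(x)$ be the end position of the first such occurrence. Each $x\in N\setminus\{c\}$ gives a different switch with core $Q$ and letter $c$. So it suffices to show that if switches of type $(Q,c)$ exist, there are at most $|N|-1$ of them.

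Take such a switch, and let its first occurrence read $aPb$ and end at $i$. Since $aPb$ is not a palindrome, Lemma 4 gives $|P_i|<|aPb|$. Hence $P_i$ is either $b$ or $bQ'b$ for a proper palindromic suffix $Q'$ of $P$. In both cases $|P_i|\le|Q|+2$. The word $cQb$ ends at $i$, so Lemma 4 now gives $i=i(b)$.

Thus $b$ determines $i$. It then determines $P$, which is the shortest palindrome ending at $i-1$ that is longer than $Q$. Hence it determines the switch.

Finally, $aQc$ is a proper prefix of $aPb$. So $a\in N$ and $i(a)<i(b)$. Therefore $b$ does not minimize $i(\cdot)$ on $N$, which leaves at most $|N|-1$ possibilities. ∎

**Theorem 7.** The switches of $w$ can be labelled by ordered pairs of coprime positive integers so that each pair is used at most $q-1$ times, and a switch $aPb$ with label $(x,y)$ satisfies
$$|aPb|\ge x+y,\qquad \operatorname{per}(P)\ge\min(x,y).\tag{1}$$

*Proof.* For each $(Q,c)$, use Lemma 6(b) to map the switches of type $(Q,c)$ injectively to switches with core $Q$ and letter $c$. Call each such switch the *$c$-child* of its image. This arranges the switches into a forest with at most $q-1$ roots, namely the switches with empty core. A switch $aPb$ has at most one $a$-child, at most one $b$-child, and no other children.

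We label from the roots downwards. Besides (1), we maintain a naming $a,b$ of the letters of each switch such that
$$\operatorname{per}(Pa)\ge x,\qquad \operatorname{per}(Pb)\ge y.\tag{2}$$
Each root gets the label $(1,1)$, which satisfies (1) and (2). If $aPb$ has label $(x,y)$, its $a$-child gets $(x,x+y)$ and its $b$-child gets $(x+y,y)$. All labels are coprime pairs. The subtractive Euclidean algorithm recovers the path to a node from its label, so the labels within one tree are distinct.

We check (1) and (2) for the $a$-child; the other case is symmetric. Let its core be $P'$. Since $P'$ begins with $Pa$,
$$p:=\operatorname{per}(P')=|P'|-|P|\ge\operatorname{per}(Pa)\ge x.$$
Consequently $|P'|+2\ge 2x+y$, and (1) holds.

Name the child's letters $a',b'$ so that $b'\ne a$. Clearly $\operatorname{per}(P'a')\ge p\ge x$. Suppose that $P'b'$ has a period $p'\le|P|+1$. Then $|P'|=|P|+p\ge p+p'-1$, so $p$ divides $p'$ by the Fine–Wilf theorem. As $p'\le|P'|$, this gives
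$$b'=P'[|P'|+1-p']=P'[|P'|+1-p]=P'[|P|+1]=a,$$
a contradiction. Hence $\operatorname{per}(P'b')\ge|P|+2\ge x+y$, which proves (2). ∎

## 4. The upper bounds in Theorem 2

By passing to a long prefix, we may assume that $w$ is finite. Let $S(k)$ be the number of switches of length $k$. For $k\ge2$ there are $\varphi(k)$ coprime pairs with sum $k$, so Theorem 7 gives
$$\sum_{k=2}^m S(k)\le(q-1)(\Phi(m)-1).$$

Fix a palindromic factor $Q$. Form a graph whose vertices are the letters adjacent to an occurrence of $Q$, and whose edges are the switches with core $Q$. The letter after one occurrence of $Q$ equals the letter before the next occurrence. This is trivial for $Q=\varepsilon$ and follows from (R2) otherwise. So the graph is connected, and the number of factors of the form $bQb$ is at most one more than the number of edges.

Summing over all $Q$ of length $k-2$ gives $\mathrm{Pal}_w(k)\le \mathrm{Pal}_w(k-2)+S(k)$. Therefore
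$$\mathrm{Pal}_w(m-1)+\mathrm{Pal}_w(m)\le 1+q+\sum_{k=2}^mS(k)\le2+(q-1)\Phi(m).$$

For the factors we use a finite form of an identity from [5]. We may assume $|w|\ge m$. By Lemma 4 and (R1), the number of factors of length $m$, up to reversal, is
$$\#\{i\ge m:|P_i|\le m\}=\sum_{k=1}^m\mathrm{Pal}_w(k)-(m-1).$$
A reversal class contains one word if it is palindromic and two otherwise. Doubling and subtracting $\mathrm{Pal}_w(m)$, we obtain
$$\mathrm{Fac}_w(m)\le1+\sum_{k=1}^m\big(\mathrm{Pal}_w(k-1)+\mathrm{Pal}_w(k)-2\big)\le1+(q-1)(B(m)-1).\tag{3}$$
This proves both upper bounds. ∎

## 5. The upper bounds in Theorems 1 and 3

Let $w[1..n]$ be rich on at most $q$ letters, where $2\le q\le n$. Put
$$L=(n/q)^{1/3},\qquad M=q^{1/3}n^{2/3}=n/L=\sqrt{nqL}.$$
We describe $w$, up to renaming, with $O(M)$ bits.

Add two distinct fresh letters $w[0]$ and $w[n+1]$. The extended word is rich and has at most $q+2$ letters. Write $P_i=w[s_i..i]$, and denote its centre by
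$$\gamma_i=s_i+i=2i+1-|P_i|.$$
Since $|P_{i+1}|\le|P_i|+2$, the sequence $\gamma_i$ is nondecreasing. It runs from $\gamma_0=0$ to $\gamma_{n+1}=2n+2$.

### 5.1. Cutting the word into steps

Set $t_0=0$, and write $\ell_j=|P_{t_j}|$. While $t_{j-1}\le n$, let $t_j$ be the least index with
$$\gamma_{t_j}>\gamma_{t_{j-1}}+\ell_{j-1}/2.$$
The right side is at most $2t_{j-1}+\frac12$, so this index exists. The process ends with $t_z=n+1$. *Step $j$* is the passage from $t_{j-1}$ to $t_j$. By construction,
$$t_{j-1}\le\gamma_i\le2t_{j-1}\quad\text{and}\quad s_i\le t_{j-1}\qquad\text{for }t_{j-1}\le i<t_j.\tag{4}$$

Let $g_j=\gamma_{t_j}-\gamma_{t_{j-1}}$. Since $\ell_{j-1}<2g_j$ and $\ell_z=\ell_0=1$,
$$\sum_{j=1}^z g_j=2n+2\le3n,\qquad\sum_{j=1}^z\ell_j\le6n.\tag{5}$$

Call step $j$ *new* if $t_j$ is the first occurrence of a letter, and *old* otherwise. There are at most $q+1$ new steps.

Consider an old step, and put $i=t_j-1$ and $b=w[i+1]$. By (R1), $P_{i+1}=bQ_jb$ for some palindrome $Q_j$. The inequality $\gamma_{i+1}>\gamma_i$ means that $|Q_j|<|P_i|$. So $bQ_j$ is a suffix of $P_i$, and $Q_jb$ is a prefix of $P_i$.

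As $w[0]$ occurs only once, we have $i\ge1$ and $s_i\ge1$. The letter $a=w[s_i-1]$ differs from $b$, since otherwise $bP_ib$ would be a palindrome ending at $i+1$ and longer than $P_{i+1}$. Thus
$$w[s_i-1\,..\,s_i+|Q_j|]=aQ_jb\ \text{ is a switch, and }\ s_i+|Q_j|\le i.\tag{6}$$
This switch has length $\ell_j$. The palindromes $bQ_jb=P_{t_j}$ are distinct, so each switch arises from at most two steps.

Define $d_j=\operatorname{per}(Q_j)$ for old steps and $d_j=1$ for new steps. In both cases $d_j\le\operatorname{per}(P_{t_j})$. Let $k_j$ be the least integer $k\ge0$ with $d_j\ge2^{-k}L$.

**Lemma 8.** We have $z\le18M$ and $\sum_jk_j\le48M$.

*Proof.* Fix a real number $d\ge1$ and put $\Lambda=\sqrt{n/(qd)}$. We count the steps with $d_j\le d$.

By (5), at most $6n/\Lambda$ steps have $\ell_j>\Lambda$. Apply Theorem 7 to the extended word. If an old step has $\ell_j\le\Lambda$ and $d_j\le d$, the label of its switch satisfies $x+y\le\Lambda$ and $\min(x,y)\le d$. There are at most $2d\Lambda$ such labels, and hence at most $4(q+1)d\Lambda\le6qd\Lambda$ such steps. Including the new steps,
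$$\#\{j:d_j\le d\}\le\frac{6n}{\Lambda}+6qd\Lambda+q+1\le14\sqrt{nqd}.$$
The final bound also holds for $0<d<1$, when the set is empty. Taking $d=2^{-k}L$ gives
$$\#\{j:k_j>k\}\le14M\,2^{-k/2}\qquad(k\ge0).$$
Summing over $k$ yields $\sum_j k_j\le48M$.

The case $k=0$ shows that at most $14M$ steps have $k_j>0$. If $k_j=0$, then $\operatorname{per}(P_{t_j})\ge L$. By Lemma 5, the centres $\gamma_{t_j}$ of these steps are at least $L$ apart. So there are at most $1+3n/L\le4M$ of them. ∎

**Upper bound in Theorem 3.** Removing the longest palindromic suffix moves the right end from $i$ to $s_i-1$. By (4), the successive right ends lie in different intervals $[t_{j-1},t_j)$. Hence $\mathrm{PL}(w)\le\mathrm{luf}(w)\le z\le18M$. For a word of length $n'<n$, apply this with $n'$ in place of $n$ if $n'\ge q$, and use $\mathrm{luf}(w)\le n'<q\le M$ otherwise. ∎

### 5.2. The encoding

For each step we record whether it is new, the number $k_j$, and two integers $e_j\ge0$ and $m_j\ge1$ defined below. The decoder knows $n$ and $q$, and names the letters in order of first appearance.

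Put $t=t_{j-1}$ and $i=t_j-1$. Suppose the decoder knows $w[0..t]$, and hence $P_t$ and $\gamma_t$. We show how it recovers $w[0..i+1]$.

**Recovering $\gamma_i$.** Let $\delta=\gamma_i-\gamma_t$, so that $0\le\delta\le|P_t|/2$. By (4), $w[\gamma_i-t..t]$ is a central factor of $P_i$. It is therefore a palindromic suffix of $P_t$ of length $|P_t|-\delta$. So $\delta$ is zero or a period of $P_t$. By the Fine–Wilf theorem,
$$e_j:=\delta/\operatorname{per}(P_t)$$
is an integer, and it determines $\gamma_i$. We have $e_1=0$, and for $j\ge2$,
$$e_j\le g_j/d_{j-1}\le2^{k_{j-1}}g_j/L.\tag{7}$$

The decoder now forms the word $W[0..\gamma_i]$ given by
$$W[h]=\begin{cases}w[h],&0\le h\le t,\\ w[\gamma_i-h],&t<h\le\gamma_i.\end{cases}$$
By (4), this uses only known letters. Since $P_i$ is a palindrome with centre $\gamma_i$, we have $W[0..i]=w[0..i]$. It remains to recover $i$ and $w[i+1]$.

**New steps.** Put $m_j=t_j-t$. This determines $i$, and $w[i+1]$ is the next unused letter. Here $\gamma_{t_j}=2t_j$ and $\gamma_t\le2t$, so $m_j\le g_j$. Also $2^{k_j}/L\ge1$, because $d_j=1$.

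**Old steps.** The occurrence of $Q_j$ in (6) is the mirror image, within $P_i$, of the occurrence ending at $i$. Its centre is therefore
$$\gamma^*=2\gamma_i-\gamma_{i+1},\qquad\text{with }0<\gamma_i-\gamma^*\le g_j.$$
List, in decreasing order, the distinct centres below $\gamma_i$ of those palindromic occurrences in $W$ whose least period is at least $2^{-k_j}L$. The decoder can compute this list, and by (6) it contains $\gamma^*$. Let $m_j$ be the rank of $\gamma^*$ in the list.

Since $a\ne b$ in (6), this occurrence of $Q_j$ is the longest palindrome of $W$ with centre $\gamma^*$. So the decoder finds its starting position $s_i$ and the following letter $b$. Then $i=\gamma_i-s_i$ and $w[i+1]=b$.

By Lemma 5, the entries of the list are at least $2^{-k_j}L$ apart. Thus, for both kinds of step,
$$m_j\le1+2^{k_j}g_j/L.\tag{8}$$

**Length of the encoding.** Write $k_j+1$, $e_j+1$ and $m_j$ in a prefix-free code that uses at most $1+2\log_2N$ bits for the positive integer $N$. We have $\log_2(1+2^kg/L)\le k+2g/L$. By (7) and (8), the total number of bits is therefore
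$$O\Big(z+\sum_jk_j+\sum_jg_j/L\Big),$$
which is $O(M)$ by (5) and Lemma 8.

Hence $R_q^*(n)\le2^{O(M)}$. Since $R_q(n)\le q!\,R_q^*(n)$, both upper bounds in Theorem 1 follow. ∎

## 6. A large family of rich words

Consider the morphisms
$$\lambda:\ 0\mapsto0,\ \ 1\mapsto01,\qquad\qquad\rho:\ 0\mapsto01,\ \ 1\mapsto1.$$
Let $\theta$ reverse a binary word and exchange its two letters. Then $\theta$ preserves richness and $\rho=\theta\lambda\theta$. The next lemma is essentially known [9]; we include a short proof.

**Lemma 9.** If $U$ is a rich binary word, so are $\lambda(U)$ and $\rho(U)$.

*Proof.* The map $F(U)=\lambda(U)0$ is injective, commutes with reversal, and sends factors of $U$ to factors of $F(U)$. So the palindromic factors $P$ of $U$ give $|U|+1$ palindromic factors $F(P)$ of $F(U)$, all beginning with $0$.

By (R1), exactly $|U|_1$ of these $P$ begin with $1$. For each of them, deleting the two end letters of $F(P)$ gives a further palindrome, beginning with $1$. We have found $|U|+1+|U|_1=|F(U)|$ distinct nonempty palindromes. Hence $F(U)$ and its prefix $\lambda(U)$ are rich. The claim for $\rho$ follows using $\theta$. ∎

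**Lemma 10.** Suppose that $uv$ and $vu'$ are rich, and that every palindrome occurring in both also occurs in $v$. Then $uvu'$ is rich.

*Proof.* It has at least $(|uv|+1)+(|vu'|+1)-(|v|+1)=|uvu'|+1$ palindromic factors. ∎

Call a binary word $X$ a *bridge* if $0^hX1^k$ is rich for all $h,k\ge0$. The empty word is a bridge. Call a binary word *alternating* if it contains neither $00$ nor $11$.

**Lemma 11.** Let $X$ and $Y$ be bridges, and let $r$ be the length of the longest run of $1$s in $X$. For every $e>r$, the word
$$Z=\lambda(X)\,(01)^e\,\rho(Y)$$
is a bridge.

*Proof.* Write
$$0^hZ1^k=\lambda(0^hX)\,(01)^e\,\rho(Y1^k)=uvu',$$
where $v$ is the maximal alternating occurrence containing the displayed $(01)^e$. For large $K$, the word $uv$ is a prefix of $\lambda(0^hX1^K)$, and $vu'$ is a suffix of $\rho(0^KY1^k)$. Both are rich by Lemma 9.

The word $uv$ avoids $11$ and the word $vu'$ avoids $00$, so their common factors are alternating. By maximality of $v$, an alternating occurrence in $uv$ lies inside $u$ or inside $v$. If it lies inside $u$, it is an alternating factor of $\lambda(0^hX)$ and so contains at most $r$ ones. It is then a factor of $(01)^r0$, and hence of $v$. Lemma 10 applies. ∎

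Now fix an integer $L\ge2$. For coprime positive integers $x,y$, put $s=x+y$. We define a set of words $\mathcal F(x,y)$ and a number $N(x,y)$ recursively.

- If $s>L$, then $\mathcal F(x,y)=\{\varepsilon\}$ and $N(x,y)=0$.
- If $s\le L$, then $N(x,y)=1+N(x,s)+N(s,y)$, and $\mathcal F(x,y)$ consists of all words
$$\lambda(X)(01)^e\rho(Y),\qquad X\in\mathcal F(x,s),\quad Y\in\mathcal F(s,y),\quad e\in\{\lfloor L/s\rfloor+1,\ \lfloor L/s\rfloor+2\}.$$

Starting from $(1,1)$, the recursion visits each coprime pair with sum at most $L$ exactly once. Hence $N(1,1)=\Phi(L)-1$. For example, when $L=3$, the set $\mathcal F(1,1)$ consists of the eight words $(001)^{e_1}(01)^{e_2}(011)^{e_3}$ with $e_i\in\{2,3\}$.

By induction, $\theta$ maps $\mathcal F(x,y)$ onto $\mathcal F(y,x)$. Define the weight $\|U\|_{x,y}=x|U|_0+y|U|_1$. It satisfies
$$\|\lambda(U)\|_{x,y}=\|U\|_{x,s},\qquad\|\rho(U)\|_{x,y}=\|U\|_{s,y}.$$

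**Proposition 12.** Let $Z\in\mathcal F(x,y)$.

(a) Both the final run and the longest run of $1$s in $Z$ have length $\#\{k\ge1:x+ky\le L\}$. Both the initial run and the longest run of $0$s have length $\#\{k\ge1:kx+y\le L\}$.

(b) $Z$ is a bridge.

(c) $L\,N(x,y)\le\|Z\|_{x,y}\le3L\,N(x,y)$.

(d) $|\mathcal F(x,y)|=2^{N(x,y)}$.

(e) If a palindromic factor $P$ of some $0^hZ1^k$ contains both letters, then $\|P\|_{x,y}+x+y\le6L$.

*Proof.* We use downward induction on $s=x+y$. All claims are immediate for $s>L$. Let $s\le L$ and $Z=\lambda(X)(01)^e\rho(Y)$.

(a) Every occurrence of $11$ in $Z$ lies in its suffix $\rho(0Y)$. The longest and the final runs of $1$s in $\rho(0Y)$ are one longer than those in $Y$. Their length is therefore
$$1+\#\{k\ge1:s+ky\le L\}=\#\{k\ge1:x+ky\le L\}.$$
The statement for $0$s follows using $\theta$.

For the remaining parts, let $r$ be the length of the final run of $1$s in $X$, and let $r'$ be the length of the initial run of $0$s in $Y$. By (a), these are longest runs, their lengths depend only on $x,y,L$, and $r,r'\le L/s<e$.

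(b) This follows from Lemma 11.

(c) We have $\|Z\|_{x,y}=\|X\|_{x,s}+es+\|Y\|_{s,y}$, and $L<es\le L+2s\le3L$.

(d) Write $X=X_01^r$ and $Y=0^{r'}Y_0$. For $h,k\ge1$,
$$0^hZ1^k=uvu',\qquad u=\lambda(0^hX_0),\quad v=(01)^{r+e+r'},\quad u'=\rho(Y_01^k).\tag{9}$$
The word $u$ ends in $0$ and $u'$ begins with $1$. So the last occurrence of $00$ straddles the boundary between $u$ and $v$, and the first occurrence of $11$ straddles the boundary between $v$ and $u'$. Thus $Z$ determines this factorization. Since $\lambda$ and $\rho$ are injective, $Z$ determines $X$, $e$ and $Y$. Hence $|\mathcal F(x,y)|=2\,|\mathcal F(x,s)|\,|\mathcal F(s,y)|$.

(e) We may assume $h,k\ge1$ and use (9). Every $00$ precedes every $11$, so the palindrome $P$ cannot contain both.

Suppose $P$ contains neither. By the last paragraph of the proof of Lemma 11 and its image under $\theta$, the word $P$ is a factor of $v$. Then
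$$\|P\|_{x,y}+s\le(r+e+r'+1)s\le3L+3s\le6L.$$

Suppose $P$ contains $00$ but not $11$. Then it lies in $uv=\lambda(0^hX1^{e+r'})$. Delete one $0$ from each nonempty run of $0$s in $P$, and call the result $P'$. Since $\lambda$ inserts one $0$ before each $1$, the word $P'$ is a factor of $0^hX1^{e+r'}$. It is a palindrome containing both letters, and $P$ is a factor of $\lambda(P')0$. By induction,
$$\|P\|_{x,y}+s\le\|P'\|_{x,s}+x+s\le6L.$$
The remaining case follows using $\theta$. ∎

## 7. The lower bounds

### 7.1. Theorems 1 and 3

First consider two letters. For $n\ge16$, put $L=\lfloor(n/2)^{1/3}\rfloor$ and $N=\Phi(L)-1$. Then $N=\Theta(n^{2/3})$ and $N\le L^2/2$. By Proposition 12, the set $\mathcal F(1,1)$ consists of $2^N$ bridges, each of length between $LN$ and $3LN\le n$.

Pad each bridge with $1$s to length $n$. The resulting words are rich. They are distinct, because all the bridges have final runs of $1$s of the same length. Hence
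$$R_2(n)\ge2^N.$$
By parts (a) and (e) of Proposition 12, every palindromic factor of a word $Z\in\mathcal F(1,1)$ has length at most $6L$. Hence $\mathrm{PL}(Z)\ge N/6$.

Using the words $0^n$ and $0^{n-1}1$ for small $n$, we obtain a constant $c>0$ such that for every $n\ge2$:

- at least $\exp(cn^{2/3})$ binary rich words of length $n$ begin with $0$;
- some binary rich word of length at most $n$ has palindromic length at least $cn^{2/3}$.

Now let $2\le q\le n$ and $k=\lfloor q/2\rfloor$. Split $n$ into $k$ fixed block lengths, each at least $\lfloor n/k\rfloor\ge2$. Give each block its own pair of letters. A concatenation of rich words on disjoint alphabets is rich by Lemma 10. No palindrome crosses a block boundary, so the palindromic lengths of the blocks add.

Filling the blocks independently, we find that both $\ln R_q^*(n)$ and the largest palindromic length are at least
$$ck\lfloor n/k\rfloor^{2/3}=\Omega(q^{1/3}n^{2/3}).$$

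Finally, $R_q(n)\ge R_q^*(n)$. Also $R_q(n)\ge q!$, since listing the letters in any order and then repeating the last one gives a rich word. This completes the proofs of Theorems 1 and 3. ∎

### 7.2. Sharpness in Theorem 2

We use two classical facts ([3] and [11, Chapter 2]). The lower Christoffel words of length at least two are exactly the words $g(01)$, where $g$ is a possibly empty composition of copies of $\lambda$ and $\rho$. Every finite balanced binary word is a factor of one of them.

By induction on the length of the composition, each $Z\in\mathcal F(x,y)$ contains $g(01)$ whenever $\|g(01)\|_{x,y}\le L$. Taking $L$ large, we conclude that **for every $m_0$, some bridge contains all balanced words of length at most $m_0$.**

**Finite words.** Let $Z$ be such a bridge. For $1\le c\le q-1$, let $Z_c$ be its copy with $0,1$ renamed to $c-1,c$. Define
$$T_1=Z_1,\qquad T_{c+1}=T_c\,c^{|T_c|}\,Z_{c+1}.$$

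We claim that $T_cc^k$ is rich for all $k$. This holds for $c=1$. For the inductive step, write $T_{c+1}(c+1)^k=uvu'$, where $v$ is the maximal run containing the displayed power of $c$. The word $uv$ is rich by induction, and $vu'$ is rich because $Z$ is a bridge. Their common factors are powers of $c$, and every power of $c$ occurring in $uv$ occurs in $v$. Lemma 10 proves the claim.

For $1\le m\le m_0$, the rich word $T_{q-1}$ has at least
$$q+(q-1)(B(m)-2)=1+(q-1)(B(m)-1)$$
factors of length $m$. So equality holds throughout (3). This also forces equality in the palindromic bound for every $m\le m_0$.

**Infinite words.** Choose integers $L_0<L_1<\cdots$ such that $m>L_{k-1}$ implies $m\ge k^2$ and $f(m)\ge k^4$. Let $X_k$ be a bridge containing all balanced words of length at most $L_k$, and put
$$w=\prod_{k\ge0}\rho^k\big(\lambda(X_k)\,(01)^{|X_k|+1}\big).$$
Each partial product is a bridge: apply Lemma 11 repeatedly, starting from its last term with $Y=\varepsilon$. Thus $w$ is rich.

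Given $m$, let $k$ be least with $L_k\ge m$, and put $h=\lfloor(m-1)/(k+2)\rfloor$. The morphism $g=\rho^k\lambda$ sends $0$ to $01^k$ and $1$ to $01^{k+1}$. For each balanced word $U$ of length $h$, the word $g(U)0$ is a factor of $w$ of length at most $m$.

These words are distinct, end in $0$, and contain exactly $h+1$ zeros each. So none is a prefix of another, and they extend to distinct factors of length $m$. Therefore
$$\mathrm{Fac}_w(m)\ge B(h)=\Omega(m^3/k^3)\qquad(m\to\infty).$$
Since $k\to\infty$ and $f(m)\ge k^4$, this exceeds $m^3/f(m)$ for all large $m$. This completes the proof of Theorem 2. ∎

## 8. An open question

Theorem 1 determines the order of $\ln R_q(n)$, but not its leading constant. The values reported in [10] give $n^{-2/3}\ln R_2(n)\approx1.75$ at $n=25$ and $\approx1.85$ at $n=60$. Does $n^{-2/3}\ln R_q(n)$ converge for fixed $q$, and if so, to what?
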